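\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath,hyperref}
\newcommand\Z{\mathbb Z}
\newcommand\R{\mathbb R}
\newcommand\C{\mathbb C}
\newcommand\E{\mathbb E}
\newcommand\A{\mathcal A}
\newcommand\G{\mathfrak G}
\newcommand\al{\alpha}
\newcommand\be{\beta}
\newcommand\si{\sigma}
\newcommand\Ga{\Gamma}
\newcommand\Om{\Omega}
\newcommand\wt{\widetilde}
\newcommand\Conf{\operatorname{Conf}}
\newcommand\const{\operatorname{const}}
\newcommand\ind{\operatorname{ind}}
\newcommand\sgn{\operatorname{sgn}}
\newcommand\Var{\operatorname{Var}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{main}{Main Theorem}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{corB}{Corollary B}
\newtheorem{claim}{Claim}
\newtheorem{problem}{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
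\numberwithin{equation}{section}

\begin{document}

\title[The full quasi-invariance group]{The full quasi-invariance group of the Gamma kernel determinantal measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Gamma kernel measures $P_{z,z'}$ are determinantal measures on configurations in the lattice of half-integers. Olshanski proved that they are quasi-invariant under finitary permutations of the lattice.

Theorem: A permutation $\si$ leaves $P_{z,z'}$ quasi-invariant if and only if it carries the same finite number of points across the origin in each direction and $\sum_x(|x|^{-1/2}-|\si x|^{-1/2})^2<\infty$. Every other permutation produces a disjoint measure. Gamma kernel measures with distinct parameters are disjoint.

We also prove a theorem of Feldman--H\'ajek type for all nondegenerate integrable projection kernels on the line, discrete or continuous, with an exact formula for the Hellinger affinity.
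\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

\subsection{Preliminaries: the equivalence problem}
We write $P_1\sim P_2$ if two measures are \emph{equivalent}, that is, have the same null sets. Mutually singular measures are called \emph{disjoint}. For product measures and for Gaussian measures, the theorems of Kakutani and Feldman--H\'ajek decide between these two cases. Olshanski \cite{O1} raised the corresponding questions for determinantal measures.

\begin{problem}\label{P1}
Decide from the correlation kernels whether two determinantal measures are equivalent or disjoint.
\end{problem}

\begin{problem}\label{P2}
Decide which transformations of the underlying space leave a given determinantal measure quasi-invariant.
\end{problem}

One obstacle is that a \emph{gauge transformation} $K(x,y)\mapsto\omega(x)K(x,y)\omega(y)^{-1}$ changes the kernel but not the measure.

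\subsection{The Gamma kernel measure}
Let $\Z'=\Z+\frac12$. A pair $(z,z')$ is \emph{admissible} if $z'=\bar z\notin\R$, or if $z,z'$ lie in the same interval $(n,n+1)$, $n\in\Z$. The Gamma kernel of Borodin and Olshanski \cite{BO} is
\begin{equation}\label{gamma}
K_{z,z'}(x,y)=\frac{\sin\pi z\,\sin\pi z'}{\pi\sin\pi(z-z')}\cdot
\frac{\mathcal P(x)/\mathcal P(y)-\mathcal P(y)/\mathcal P(x)}{x-y},\qquad x,y\in\Z',
\end{equation}
where
$$
\mathcal P(x)=\frac{\Ga(z+x+\frac12)}{\sqrt{\Ga(z+x+\frac12)\Ga(z'+x+\frac12)}}.
$$
The values for $x=y$ and for $z=z'$ are defined by continuity. This kernel is real and defines an orthogonal projection in $\ell^2(\Z')$. We denote its determinantal measure by $P_{z,z'}$ (in \cite{O1} this symbol is underlined). It depends only on the unordered pair $\{z,z'\}$.

The main theorem of \cite{O1} states that $P_{z,z'}$ is quasi-invariant under finitary permutations and gives the Radon--Nikod\'ym derivative. That paper also asks about translations and about disjointness for distinct parameters.

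The later results closest to ours are the following. Bufetov \cite{B1} proved quasi-invariance under finitary permutations, and under compactly supported diffeomorphisms, for integrable projection kernels satisfying a growth condition. For the sine process he also found a group of admissible diffeomorphisms without compact support \cite[Theorem 4.15]{B3}. These are sufficient conditions. Bufetov and Olshanski \cite{BuO} showed that the Palm measures of $P_{z,z'}$ are absolutely continuous with respect to $P_{z+1,z'+1}$; together with rigidity \cite{B2}, this separates these two measures. Olshanski \cite{O2} introduced \emph{perfect} measures on discrete sets, for which Problem \ref{P1} reduces to the equivalence criterion for quasifree states \cite{SV}. He proved perfectness for orthogonal polynomial ensembles and several of their limits, and left the continuous case open. Koshida \cite{Ko} added quasi-invariant Schur measures to the list.

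\subsection{The main results}
Let $\G$ be the set of permutations $\si$ of $\Z'$ that change the sign of only finitely many points and satisfy
\begin{equation}\label{cond}
\sum_{x\in\Z'}\left(|x|^{-1/2}-|\si x|^{-1/2}\right)^2<\infty.
\end{equation}
It is a group, and
$$
\ind\si=\#\{x<0:\si x>0\}-\#\{x>0:\si x<0\}
$$
is a homomorphism $\G\to\Z$. The group $\G$ is uncountable. For instance, it contains every $\si$ with $\si x-x=O(|x|/\log^{\theta}|x|)$ at infinity for some $\theta>\frac12$.

\begin{main}
Let $(z,z')$ and $(w,w')$ be admissible and let $\si$ be an arbitrary permutation of $\Z'$. If
$$
\si\in\G\quad\text{and}\quad\{w,w'\}=\{z-\ind\si,\ z'-\ind\si\},
$$
then $\si(P_{z,z'})$ and $P_{w,w'}$ are equivalent. In all other cases they are disjoint.
\end{main}

Thus the full quasi-invariance group of $P_{z,z'}$ is $\{\si\in\G:\ind\si=0\}$, whatever the parameters. Taking $\si=1$ shows that the Gamma kernel measures are pairwise disjoint. The Radon--Nikod\'ym derivatives are described in Proposition \ref{suff}.

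Our second result concerns Problem \ref{P1}. Let $\mu$ be any Radon measure on $\R$. A \emph{projection} will always mean an orthogonal projection in $H=L^2(\R,\mu)$ that is locally of trace class. We call a projection $K$ \emph{integrable} if its kernel is real and
$$
(x-y)K(x,y)=A(x)B(y)-B(x)A(y)\quad\text{almost everywhere}
$$
for some Borel functions $A,B$. We call it \emph{nondegenerate} if $K(x,x)>0$ almost everywhere and its range contains the indicator of no atom of $\mu$. No smoothness or growth condition is imposed. Put
$$
\Delta(K_1,K_2)=\det\left(1-(K_1-K_2)^2\right)^{1/4}
$$
if $K_1-K_2$ is Hilbert--Schmidt, and $\Delta(K_1,K_2)=0$ otherwise.

In Section \ref{s2} we construct a \emph{canonical kernel} $K[P]$ from the measure $P$ alone. If $P$ comes from a nondegenerate integrable projection $K$, then $K[P]$ is a gauge transform of $K$ with $|\omega|=1$. In the two standard settings it is found by inspection.
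\begin{itemize}
\item[(a)] If $\mu$ is the counting measure of a set without accumulation points, choose $\omega=\pm1$ so that the entries for neighbouring points become positive.
\item[(b)] If $\mu$ is Lebesgue measure on an open interval and $K$ is continuous there with positive diagonal, then $K[P]=K$. This covers the sine, Airy and Bessel kernels.
\end{itemize}

\begin{thmA}
Let $P_1,P_2$ be the determinantal measures of two nondegenerate integrable projections in $H$. Then
\begin{equation}\label{hell}
\int\sqrt{dP_1\,dP_2}=\Delta(K[P_1],K[P_2]).
\end{equation}
The measures are equivalent if $K[P_1]-K[P_2]$ is Hilbert--Schmidt with operator norm less than $1$. Otherwise they are disjoint.
\end{thmA}

\begin{corB}
Let $P$ be such a measure, let $\phi$ be a homeomorphism of $\R$ preserving the class of $\mu$, and let $U_\phi$ be the induced unitary operator in $H$. Then $\phi(P)\sim P$ if $\Delta(K[P],U_\phi K[P]U_\phi^*)>0$. Otherwise $\phi(P)$ and $P$ are disjoint.
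\end{corB}

We do not solve Problem \ref{P1} for arbitrary kernels. We do show that the Hilbert--Schmidt criterion is false for general real projections, even modulo gauge transformations (Proposition \ref{counter}).

\subsection{Scheme of proof}
The argument rests on four claims.

\begin{claim}\label{C1}
For any two projections, the Hellinger affinity of their determinantal measures is at least $\Delta$.
\end{claim}

\begin{claim}\label{C2}
If the canonical kernels of two measures are projections, then \eqref{hell} holds.
\end{claim}

\begin{claim}\label{C3}
The canonical kernel of a measure given by a nondegenerate integrable projection is a gauge transform of that projection.
\end{claim}

\begin{claim}\label{C4}
Up to a gauge transformation and a Hilbert--Schmidt error, the Gamma kernel is the projection onto the negative half-lattice plus a kernel that is smooth and homogeneous of degree $-1$ on each quadrant.
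\end{claim}

Claims \ref{C2} and \ref{C3}, with an extreme point argument, give Theorem A. Claims \ref{C1} and \ref{C4} show that $\si(P_{z,z'})$ can be approximated in total variation by finitary transforms, which gives the equivalence in the Main Theorem. Disjointness follows from Theorem A, Claim \ref{C4} and two variance estimates.

\subsection{Organization of the paper}
Claims \ref{C1}--\ref{C4} are proved in Sections \ref{s1}--\ref{s4}, in this order. Theorem A and Corollary B are obtained at the end of Section \ref{s3}, and the Main Theorem in Section \ref{s5}. Section \ref{s6} contains the counterexample.

\section{Determinantal measures and their affinity}\label{s1}

\subsection{Generalities}
Let $\Conf(\R)$ be the space of locally finite subsets of $\R$. Inner products are linear in the first argument, $\|\cdot\|_2$ is the Hilbert--Schmidt norm, and functions are identified with multiplication operators.

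Let $K$ be a projection with range $L$ and let $\{f_j\}$ be an orthonormal basis of $L$. For almost every $p$ the vector $v_p=\sum_j\overline{f_j(p)}f_j$ lies in $L$. We use the version $K(p,q)=(v_q,v_p)$ of the kernel. For each $f\in L$ we have $f(p)=(f,v_p)$ almost everywhere.

We need three standard facts about the determinantal measure $P_K$; see \cite{So}, \cite{ST}. First, put $\Phi_g(X)=\prod_{x\in X}g(x)$. If $g$ is bounded and equals $1$ outside a bounded set, then
\begin{equation}\label{mult}
\E\,\Phi_g=\det(Kg|_L).
\end{equation}
These expectations, for $|g|\le1$, determine the measure. Second, for a bounded real $f$ with bounded support, $S_f(X)=\sum_{x\in X}f(x)$ satisfies
\begin{equation}\label{var}
\Var S_f=\tfrac12\iint(f(x)-f(y))^2|K(x,y)|^2\mu(dx)\mu(dy)=\tfrac12\|[K,f]\|_2^2.
\end{equation}
Third, define the reduced Campbell measure of a probability measure $P$ on $\Conf(\R)$ by $\int F\,d\mathcal C_P=\E_P\sum_{p\in X}F(p,X\setminus p)$. The Shirai--Takahashi theorem states that
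\begin{equation}\label{palm}
\mathcal C_{P_K}(dp,dY)=K(p,p)\,\mu(dp)\,P_{K^p}(dY),
\end{equation}
where $K^p$ is the projection onto $L\ominus\C v_p$.

\subsection{The Hellinger affinity}
Write $\A(P_1,P_2)=\int\sqrt{dP_1\,dP_2}$. The affinity vanishes exactly for disjoint measures, and $\|P_1-P_2\|\le2\sqrt{1-\A^2}$ in total variation. It does not decrease when both measures are restricted to a smaller $\si$-algebra. By martingale convergence, it is the limit of the affinities along any increasing sequence of $\si$-algebras generating the full one.

Let $K_1,K_2$ be projections with ranges $L_1,L_2$. The kernel of $1-(K_1-K_2)^2$ is $(L_1\cap L_2^\perp)\oplus(L_2\cap L_1^\perp)$. So $\Delta(K_1,K_2)>0$ if and only if $K_1-K_2$ is Hilbert--Schmidt and both intersections are trivial; equivalently, $K_1-K_2$ is Hilbert--Schmidt of operator norm less than $1$.

\begin{lemma}\label{angles}
If $\Delta(K_1,K_2)>0$, there are orthonormal bases $\{f_j\}$ of $L_1$ and $\{g_j\}$ of $L_2$ with $K_2f_j=c_jg_j$, $c_j>0$, and $\Delta(K_1,K_2)=\prod c_j$.
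\end{lemma}

\begin{proof}
On $L_1$ we have $K_1K_2=1-(K_1-K_2)^2$. Let $f_j$ be an eigenbasis of this operator, with eigenvalues $c_j^2>0$. The vectors $g_j=K_2f_j/c_j$ are orthonormal, and they span $L_2$ because $L_2\cap L_1^\perp=0$. Since $(f_j,g_k)=c_j\delta_{jk}$, the spaces spanned by the pairs $f_j,g_j$ are mutually orthogonal. On the $j$th space $K_1-K_2$ has eigenvalues $\pm(1-c_j^2)^{1/2}$, and it vanishes on the orthogonal complement of their sum.
\end{proof}

For finite rank, the idea of the next bound appears in Baraud \cite{Ba}.

\begin{proposition}\label{lower}
For any two projections, $\A(P_{K_1},P_{K_2})\ge\Delta(K_1,K_2)$.
\end{proposition}

\begin{proof}
Assume $\Delta>0$. Let $P_1^{(n)},P_2^{(n)}$ correspond to the spans of the first $n$ vectors of the two bases. They have densities $|\det[f_j(x_k)]|^2$ and $|\det[g_j(x_k)]|^2$ on $\{x_1<\dots<x_n\}$. By Andr\'eief's identity,
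$$
\A(P_1^{(n)},P_2^{(n)})\ge|\det[(f_j,g_k)]_{j,k\le n}|=c_1\cdots c_n\ge\Delta.
$$
The same bound holds for the joint laws of the numbers of points in finitely many disjoint bounded sets. By \eqref{mult}, these laws on a countable set converge to the corresponding laws under $P_{K_1},P_{K_2}$, and hence converge in total variation. So the bound passes to the limit. Now refine the sets.
\end{proof}

We will also use the following consequence of Chebyshev's inequality: two measures are disjoint if there are real random variables $\xi_n$ with
\begin{equation}\label{cheb}
\frac{\Var_1\xi_n+\Var_2\xi_n}{(\E_1\xi_n-\E_2\xi_n)^2}\to0.
\end{equation}

\section{Canonical kernels and perfect measures}\label{s2}

The idea of this section is to read the square root of a measure as a fermionic wave function. It goes back to Girardeau \cite{Gi}. For determinantal measures on discrete sets it is due to Olshanski \cite{O2}, whose terminology we adapt. The Campbell measure lets us treat all $\mu$ at once.

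Let $J_{pq}(Y)=\pm1$ according as the number of points of $Y$ strictly between $p$ and $q$ is even or odd.

\begin{definition}\label{def}
A probability measure $P$ on $\Conf(\R)$ is \emph{regular} if bounded sets have finite expected number of points and
$$
\mathcal C_P(dp,dY)=c(p,Y)^2\mu(dp)\,Q(dY)
$$
for some finite measure $Q$ and some $c\ge0$. Its \emph{canonical kernel} is
$$
K[P](p,q)=\int J_{pq}(Y)\,c(p,Y)\,c(q,Y)\,Q(dY);
$$
it does not depend on the choice of $Q$. We call $P$ \emph{perfect} if $K[P]$ is a projection and $Q$ can be chosen so that $c(p,Y)>0$ for $\mu\otimes Q$-almost all $(p,Y)$ with $p\notin Y$.
\end{definition}

\begin{proposition}\label{fock}
Let $P,P_1,P_2$ be regular.

{\rm(i)} $K[P]$ defines an operator with $0\le K[P]\le1$.

{\rm(ii)} If $K[P]$ is a projection, then $P=P_{K[P]}$.

{\rm(iii)} If $K[P_1]$ and $K[P_2]$ are projections, then \eqref{hell} holds.
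\end{proposition}

\begin{proof}
\emph{Step} 1. Fix a bounded interval $I$ and write $X=S\cup Z$ with $S=X\cap I$. Let $\lambda_I$ be the measure on finite subsets of $I$ that equals $\mu^{\otimes n}$ on $\{x_1<\dots<x_n\}$. Let $\nu$ be any finite measure dominating the law of $Z$. We claim that
$$
P=\Om(S,Z)^2\lambda_I(dS)\,\nu(dZ)\quad\text{for some }\Om\ge0.
$$
Indeed, condition on $\#S=n$ and list the points of $S$ in uniformly random order. By regularity, the conditional law of each point, given $Z$ and the other points, is absolutely continuous with respect to $\mu$. The same then holds given $Z$ and the preceding points only. So the joint law of the points given $Z$ is absolutely continuous with respect to $\mu^{\otimes n}$.

\emph{Step} 2. The space $L^2(\lambda_I)$ is the fermionic Fock space over $L^2(I,\mu)$. The annihilation operators act on functions of $(S,Z)$ by
$$
(a(f)F)(S,Z)=\int_{I\setminus S}\overline{f(p)}\,(-1)^{\#\{x\in S:\,x<p\}}F(S\cup p,Z)\,\mu(dp).
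$$
They satisfy the canonical anticommutation relations, and $\|a(f)\|=\|f\|$. For $p\in I$, the density of $\mathcal C_P$ with respect to $\mu\otimes\lambda_I\otimes\nu$ is $1_{p\notin S}\,\Om(S\cup p,Z)^2$. Hence
\begin{equation}\label{two}
(a(f)\Om,a(g)\Om)=(K[P]g,f),\qquad f,g\in L^2(I,\mu).
\end{equation}
This proves (i).

\emph{Step} 3. Enlarging $I$ multiplies all these $a(f)$ by one sign, which depends only on the configuration outside the original interval. So the expectation in $\Om$ of an even monomial in the $a(f),a(g)^*$ does not depend on $I$. Assigning the value zero to odd monomials, we obtain a state on the CAR algebra over $H$, with two-point function \eqref{two}.

Suppose $K=K[P]$ is a projection with range $L$. By \eqref{two}, the cyclic vector of this state is annihilated by $a(f)$ for $f\perp L$ and by $a(f)^*$ for $f\in L$. The anticommutation relations then give Wick's formula. In particular,
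\begin{equation}\label{wick}
\|a(f_n)\cdots a(f_1)\Om\|^2=\det[(Kf_j,f_k)]_{j,k=1}^n,\qquad f_j\in L^2(I,\mu).
\end{equation}
Let each $f_j$ run over an orthonormal basis of $L^2(B_j,\mu)$, where $B_j\subset I$, and sum. By Parseval's identity the left side gives the $n$th factorial moment measure of $B_1\times\dots\times B_n$. The right side gives the integral of $\det[K(x_j,x_k)]$ over this set. This proves (ii).

\emph{Step} 4. Put $K_i=K[P_i]$ and use a common $\nu$, so that $\A:=\A(P_1,P_2)=(\Om_1,\Om_2)$. For orthonormal $f_1,\dots,f_n\in L^2(I,\mu)$, the operator $D=\prod_j a(f_j)^*a(f_j)$ is a selfadjoint idempotent. By \eqref{wick}, $\|D\Om_i\|^2=d_i:=\det[(K_if_j,f_k)]$. Therefore
$$
\A\le\sqrt{d_1d_2}+\sqrt{(1-d_1)(1-d_2)}.
$$
By continuity this holds for every finite orthonormal system in $H$. For a system in $L_1$ we have $d_1=1$, so Hadamard's inequality gives
\begin{equation}\label{had}
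\A^2\le d_2\le\prod_j\|K_2f_j\|^2=\prod_j\left(1-\|(1-K_2)f_j\|^2\right).
\end{equation}
If $\A>0$, it follows that $(1-K_2)K_1$ is Hilbert--Schmidt and $L_1\cap L_2^\perp=0$. The same holds with the indices exchanged, so $\Delta(K_1,K_2)>0$. Applying \eqref{had} to the basis of Lemma \ref{angles} gives $\A\le\Delta$. The opposite inequality follows from (ii) and Proposition \ref{lower}.
\end{proof}

\begin{proposition}\label{dich}
Two perfect measures are either equivalent or disjoint.
\end{proposition}

\begin{proof}
Let $Q_1,Q_2$ be as in Definition \ref{def} and put $Q=Q_1+Q_2$. Choose Borel sets $E,F$ with $1_E\cdot(P_1+P_2)\sim P_2$ and $1_F\cdot Q\sim Q_2$. Put $\mathcal C=\mathcal C_{P_1}+\mathcal C_{P_2}$. By perfectness, $\mathcal C\sim1_{p\notin Y}\cdot\mu\otimes Q$. Both $1_E(Y\cup p)\,\mathcal C$ and $1_F(Y)\,\mathcal C$ are equivalent to $\mathcal C_{P_2}$. Hence
$$
1_E(Y\cup p)=1_F(Y)\qquad\mathcal C\text{-almost everywhere.}
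$$

Suppose $t=P_1(E)$ lies in $(0,1)$. Let $P',P''$ be $P_1$ conditioned on $E$ and on its complement. They are regular, with $c'=t^{-1/2}1_F\,c_1$ and $c''=(1-t)^{-1/2}(1-1_F)\,c_1$. Consequently
$$
K[P_1]=tK[P']+(1-t)K[P''].
$$
A projection is an extreme point of the set of positive contractions. So Proposition \ref{fock}(i) gives $K[P']=K[P_1]$, and (ii) gives $P'=P_1$, which is absurd. Thus either $t=0$ and the measures are disjoint, or $t=1$ and $P_1\ll P_2$. Now exchange the indices.
\end{proof}

\section{Perfectness for integrable kernels}\label{s3}

\begin{theorem}\label{perf}
Let $K$ be a nondegenerate integrable projection. Then $P_K$ is perfect, and $K(p,q)=\omega(p)\overline{\omega(q)}\,K[P_K](p,q)$ almost everywhere for some $\omega$ with $|\omega|=1$.
\end{theorem}

\noindent\emph{Comments.} Comparing Palm measures through regularized multiplicative functionals is Bufetov's method \cite{B1}. The functions $g_p$ below are of the kind used in \cite{BL}, and a formula related to \eqref{cov} appears in \cite{B4}. We normalize the functionals by determinants, so that only a commutator has to be Hilbert--Schmidt. This removes the growth condition. We also keep track of the phases.

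\begin{proof}
\emph{Step} 1. Put $r(x)=1/(x+i)$. The commutator $[K,r]$ has kernel $r(x)r(y)(x-y)K(x,y)$, so its rank is at most $2$. This rank is the sum of the ranks of $Kr(1-K)$ and $(1-K)rK$. Since $K$ is real, these operators are transposes of each other, so each has rank at most $1$. Hence
$$
L_0=\{f\in L:\ rf\in L\}
$$
is a closed subspace of codimension at most $1$ in $L$. Let $\Pi$ be the projection onto $L_0$ and put $Q=P_\Pi$. The commutator $[\Pi,r]$ has finite rank. In this proof $\E$ and $\Var$ refer to $Q$.

For $p\in\R$ put
$$
g_p(x)=\frac{x-p}{x+i}=1-(p+i)r(x),\qquad G_p=\Pi g_p|_{L_0}.
$$
Then $g_pL_0\subset L$. The operator $\Pi|g_p|^2$ on $L_0$ is a compact perturbation of the identity, because $|g_p|\to1$ at infinity and $\Pi$ is locally of trace class. It is injective by nondegeneracy, hence bounded below. Since $\operatorname{Im}((p+i)g_p)=|g_p|^2$, the operator $G_p$ is invertible. Define
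$$
W_p=g_pG_p^{-1}=1+T_p:\ L_0\to H,\qquad T_p=(1-\Pi)g_pG_p^{-1}.
$$
The operator $T_p$ maps $L_0$ to $L\ominus L_0$ and depends continuously on $p$. Its graph is $g_pL_0$.

\emph{Step} 2. By separability, for almost every $p$ we have $(rf,v_p)=r(p)(f,v_p)$ for all $f\in L_0$. This says that $g_pL_0\perp v_p$. As $v_p\ne0$, we cannot have $L_0=L$. So $L=L_0\oplus\C\eta$ for a unit vector $\eta$. The graph $g_pL_0$ has codimension $1$ in $L$ and does not contain $\eta$. Therefore, for almost every $p$,
$$
g_pL_0=L\ominus\C v_p,\qquad\eta(p):=(\eta,v_p)\ne0,\qquad T_pf=-\frac{(f,v_p)}{\eta(p)}\,\eta.
$$
It follows that
\begin{equation}\label{heine}
\det(W_q^*W_p)=\det(1+T_q^*T_p)=1+\frac{(\Pi v_q,v_p)}{\eta(p)\overline{\eta(q)}}=\frac{K(p,q)}{\eta(p)\overline{\eta(q)}}.
\end{equation}

\emph{Step} 3. Fix a smooth $\chi:\R\to[0,1]$ equal to $1$ on $[-1,1]$ and to $0$ outside $[-2,2]$. Put $\chi_n(x)=\chi(x/n)$ and
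$$
r_n=\frac{\chi_n}{x+i\chi_n},\qquad g_{p,n}=1-(p+i)r_n=\frac{x-p\chi_n}{x+i\chi_n}.
$$
If a compactly supported Lipschitz function satisfies $|f'(x)|\le M/(1+x^2)$, then
\begin{equation}\label{lip}
|f(x)-f(y)|\le\tfrac\pi2M\,|r(x)-r(y)|.
\end{equation}
Indeed, with $x=\tan\theta$ and $y=\tan\theta'$, the function $f$ is $M$-Lipschitz and $\pi$-periodic in $\theta$, while $|r(x)-r(y)|=|\sin(\theta-\theta')|$.

The bound \eqref{lip} applies to $r_n$ with $M$ independent of $n$, and $r_n\to r$ uniformly. By dominated convergence, $\|[\Pi,r_n-r]\|_2\to0$. For large $n$, define $G_{p,n},T_{p,n},W_{p,n}$ from $g_{p,n}$ as in Step 1. Then $G_{p,n}\to G_p$ in norm and $\|T_{p,n}-T_p\|_2\to0$.

Put $\Psi_{p,n}=\Phi_{g_{p,n}}/\det G_{p,n}$. Let $|h|\le1$, with $h=1$ outside a bounded interval $I$. By \eqref{mult}, $\E\Psi_{p,n}=1$ and
\begin{equation}\label{cov}
\E\left[\Phi_h\Psi_{p,n}\overline{\Psi_{q,m}}\right]=\det(W_{q,m}^*hW_{p,n}).
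\end{equation}
The operator on the right is $1+T_{q,m}^*T_{p,n}+W_{q,m}^*(h-1)W_{p,n}$. It converges in trace norm as $m,n\to\infty$, because $T_{p,n}$ and $1_IW_{p,n}$ converge in Hilbert--Schmidt norm. Taking $h=1$ and $q=p$ shows that $\Psi_{p,n}$ converges in $L^2(Q)$ to a limit $\Psi_p$. We obtain
\begin{equation}\label{covlim}
\E\Psi_p=1,\qquad\E\left[\Phi_h\Psi_p\overline{\Psi_q}\right]=\det(W_q^*hW_p).
\end{equation}
In particular $p\mapsto\Psi_p$ is continuous in $L^2(Q)$, so it has a jointly measurable version.

\emph{Step} 4. For almost every $p$, the polar decomposition is $W_p=V|W_p|$, where $V$ is an isometry onto $L\ominus\C v_p$. Hence $\det(W_p^*hW_p)=\det(W_p^*W_p)\det(V^*hV)$. By \eqref{mult}, \eqref{heine} and \eqref{covlim}, this means
$$
|\eta(p)\Psi_p|^2\,Q=K(p,p)\,P_{K^p}.
$$
By \eqref{palm}, the measure $P_K$ is regular, with $c(p,Y)=|\eta(p)\Psi_p(Y)|$.

\emph{Step} 5. We show that $\Psi_p\ne0$ almost surely on $\{p\notin Y\}$. For large $n$ write
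$$
\log|g_{p,n}(x)|=\log\min(1,|x-p|)+h_n(x).
$$
The functions $h_n$ have compact support and satisfy \eqref{lip} with $M$ independent of $n$. By \eqref{var}, their linear statistics have bounded variances. The linear statistic of the first term does not depend on $n$ and is finite when $p\notin Y$. So on that event $\log|\Psi_{p,n}|=b_n+\xi_n$, with constants $b_n$ and a tight sequence $\xi_n$. On the complementary event $\Psi_{p,n}=0$.

If $b_n\to-\infty$ along a subsequence, then $\Psi_p=0$, contradicting $\E\Psi_p=1$. So $b_n$ is bounded below, and the assertion follows.

Next, $Q(p,q\notin Y)>0$ for all $p,q$. Otherwise, by \eqref{mult}, $L_0$ would contain a nonzero $f$ supported on $\{p,q\}$. Then one of $f,g_pf\in L$ would be a nonzero function supported at one point, which is excluded. We conclude that $\E|\Psi_p\Psi_q|>0$.

\emph{Step} 6. For $n>|p|,|q|$, the function
$$
g_{p,n}\overline{g_{q,n}}=\frac{(x-p\chi_n)(x-q\chi_n)}{x^2+\chi_n^2}
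$$
is real and has the sign of $(x-p)(x-q)$. Put $u_n(p)=|\det G_{p,n}|/\det G_{p,n}$. Then
\begin{equation}\label{phase}
\Psi_{p,n}\overline{\Psi_{q,n}}=u_n(p)\overline{u_n(q)}\,J_{pq}\,|\Psi_{p,n}\Psi_{q,n}|.
\end{equation}
Multiply by $J_{pq}$ and integrate. Since $\E|\Psi_p\Psi_q|>0$, the numbers $u_n(p)\overline{u_n(q)}$ converge. Their limit is $u(p)\overline{u(q)}$, where $u(p)=\lim u_n(p)\overline{u_n(0)}$. Now integrate \eqref{phase} itself and use \eqref{heine} and \eqref{covlim}:
\begin{equation}\label{final}
K(p,q)=\eta(p)u(p)\,\overline{\eta(q)u(q)}\ \E\left[J_{pq}|\Psi_p\Psi_q|\right].
\end{equation}
By Step 4 this is the required identity, with $\omega=u\eta/|\eta|$. So $K[P_K]$ is a projection, and Step 5 gives the positivity condition of Definition \ref{def}.
\end{proof}

We can now justify the rules stated before Theorem A. In case (a), $J_{pq}=1$ for neighbours $p,q$, so $K[P_K](p,q)>0$ by Step 5. This determines $\omega$ up to a constant. In case (b), the expectation in \eqref{final} is continuous in $(p,q)$ and positive on the diagonal, and so is $K$. Hence $\omega$ is locally constant almost everywhere, and therefore constant.

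\begin{proof}[Proof of Theorem A and Corollary B]
Theorem A follows from Theorem \ref{perf} and Propositions \ref{fock}(iii) and \ref{dich}. A homeomorphism $\phi$ preserves betweenness. So Definition \ref{def} shows that $\phi(P)$ is perfect, with $K[\phi(P)]=U_\phi K[P]U_\phi^*$. The same two propositions give Corollary B.
\end{proof}

For a counting measure $\mu$, perfectness implies quasi-invariance under finitary permutations. Indeed, restrict $P$ to $\{p\in X,\ q\notin X\}$ and remove $p$. The result is equivalent to $1_{p,q\notin Y}\cdot Q$, which is symmetric in $p,q$. So the quasi-invariance in \cite[Theorem 1.6]{B1} holds without the assumption $\sum(1+x^2)^{-1}<\infty$ on the underlying set.

\section{The Gamma kernel at infinity}\label{s4}

Write $z=\be+\al$ and $z'=\be-\al$. Then $\be$ is real, $\al$ is real or purely imaginary, and $|\operatorname{Re}\al|<\frac12$. Put
\begin{gather*}
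S=\sqrt{\sin\pi z\,\sin\pi z'}>0,\qquad C=\frac{2\al S^2}{\pi\sin2\pi\al}>0,\\
F(s)=\frac S\pi\left(\frac{\sin\pi\be}{\sin\pi\al}\sinh\al s+\frac{\cos\pi\be}{\cos\pi\al}\cosh\al s\right),\\
k_{++}(s)=-k_{--}(s)=\frac{C\sinh\al s}{2\al\sinh(s/2)},\qquad
k_{+-}(s)=k_{-+}(-s)=\frac{F(s)}{2\cosh(s/2)}.
\end{gather*}
For $\al=0$ all formulas are understood by continuity. Fix $\gamma$ with $0<\gamma<\frac12-|\operatorname{Re}\al|$. The functions $k_{ab}$ are real analytic, and they and their derivatives are $O(e^{-\gamma|s|})$. For $x,y\in\Z'$ put
$$
s=\log|x/y|,\qquad M(x,y)=|xy|^{-1/2}k_{\sgn x,\sgn y}(s).
$$
This is essentially the tail kernel of \cite{BO}; what we need is an error bound. Let $\varepsilon(x)=1$ for $x>0$ and $\varepsilon(x)=(-1)^{x+1/2}$ for $x<0$. Put $\wt K(x,y)=\varepsilon(x)\varepsilon(y)K_{z,z'}(x,y)$.

\begin{lemma}\label{asym}
We have $\wt K(x,y)=\delta_{xy}1_{x<0}+M(x,y)+R(x,y)$, where
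\begin{equation}\label{rem}
|R(x,y)|\le\const\frac{|xy|^{-1/2}e^{-\gamma|s|}}{\min(|x|,|y|)}.
\end{equation}
In particular, $R$ is Hilbert--Schmidt.
\end{lemma}

\begin{proof}
Let $\psi=\Ga'/\Ga$. For large $u>0$ put
$$
t_\pm(u)=\int_{-1/2}^{1/2}\psi(u+\tfrac12\pm\be+2\al v)\,dv.
$$
Then $t_\pm(u)=\log u+O(u^{-1})$ and $t'_\pm(u)=u^{-1}+O(u^{-2})$. For large $|x|$, using the reflection formula when $x<0$, we find
$$
\mathcal P(x)=e^{\al t_+(x)}\quad(x>0),\qquad
\mathcal P(x)=\varepsilon(x)\frac S{\sin\pi z}\,e^{\al t_-(|x|)}\quad(x<0).
$$
Let $m=\min(|x|,|y|)$ be large and put $\hat s=t_{\sgn x}(|x|)-t_{\sgn y}(|y|)$. Substitution in \eqref{gamma} gives
$$
\wt K(x,y)=\begin{cases}
\pm\dfrac{C\sinh\al\hat s}{2\al\,|xy|^{1/2}\sinh(s/2)},&x\ne y,\ \sgn x=\sgn y=\pm,\\[2ex]
\dfrac{F(\hat s)}{2|xy|^{1/2}\cosh(s/2)},&x>0>y.
\end{cases}
$$
On the diagonal, $\wt K(x,x)=Ct_+'(x)$ for $x>0$. For $x<0$, the identity $\psi(1-a)-\psi(a)=\pi\cot\pi a$ gives $\wt K(x,x)=1-Ct_-'(|x|)$.

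We have $\hat s-s=O(1/m)$, and for equal signs $\hat s-s=O(\min(1,|s|)/m)$. The derivatives of $F(s)$ and $\al^{-1}\sinh\al s$ are $O(e^{|\operatorname{Re}\al||s|})$. So the mean value theorem gives \eqref{rem} for large $m$. For bounded $x$ and $|y|\to\infty$, formula \eqref{gamma} gives $K_{z,z'}(x,y)=O(|y|^{|\operatorname{Re}\al|-1}\log|y|)$. Thus both $\wt K$ and $M$ are $O(|y|^{-1/2-\gamma})$, and \eqref{rem} holds in this range too.

Finally, comparison with an integral shows that
\begin{equation}\label{row}
\sup_{u\ge1/2}\ \sum_{y\in\Z'}|y|^{-1}e^{-\gamma|\log(u/|y|)|}<\infty.
\end{equation}
Hence $\|R\|_2^2\le\const\sum_x|x|^{-3}<\infty$.
\end{proof}

In particular, the density $\rho(x)=K_{z,z'}(x,x)$ satisfies
\begin{equation}\label{dens}
\rho(x)=1_{x<0}+C/x+O(x^{-2}).
\end{equation}
If $\rho$ took the value $0$ or $1$ at one site, quasi-invariance under transpositions \cite{O1} would force the same value at every site, contrary to \eqref{dens}. So the Gamma kernel is nondegenerate and Theorem A applies to it.

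For permutations $\si,\tau$ put
$$
d(\si,\tau)^2=\sum_x\left(|\si x|^{-1/2}-|\tau x|^{-1/2}\right)^2.
$$
This distance is invariant under right multiplication, which explains why $\G$ is a group. For a kernel $B$ write $B_\si(x,y)=B(\si x,\si y)$.

\begin{lemma}\label{lipM}
If $\si$ and $\tau$ preserve signs, then $\|M_\si-M_\tau\|_2\le\const d(\si,\tau)$.
\end{lemma}

\begin{proof}
The formula for $M(x,y)$ makes sense for real $x$ with $|x|\ge\frac12$. By \eqref{row}, the $\ell^2$-norm of $\partial_xM(x,\cdot)$ is $O(|x|^{-3/2})$. So for $x,x'$ of the same sign,
$$
\|M(x,\cdot)-M(x',\cdot)\|\le\const\left||x|^{-1/2}-|x'|^{-1/2}\right|.
$$
Replace $\si$ by $\tau$ in one argument at a time, using the symmetry of $M$.
\end{proof}

\section{Proof of the Main Theorem}\label{s5}

\subsection{Equivalence and Radon--Nikod\'ym derivatives}
Write $P=P_{z,z'}$. Let $\tau$ be a finitary permutation preserving signs. For a configuration $X$, let $Y$ consist of its positive points and of the negative sites not in $X$. Theorem 4.1 and formula (3.6) of \cite{O1} give $\sum_{x\in Y}|x|^{-1}<\infty$ almost surely and
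\begin{equation}\label{RN}
\frac{d\,\tau^{-1}(P)}{dP}(X)=\prod_{x\in Y}\frac{\varkappa(\tau x)}{\varkappa(x)}
\prod_{\substack{x,y\in Y\\x<y}}\left|\frac{\tau x-\tau y}{x-y}\right|^{2\sgn(xy)}.
\end{equation}
Here $\varkappa(\pm(n+\frac12))=(1\pm z)_n(1\pm z')_n/n!^2$, and $(a)_n$ is the rising factorial.

Now let $\si\in\G$ preserve signs, and put $\Lambda=\Z'\cap[-N,N]$. Let $\si_N$ be any sign-preserving permutation that equals $\si$ on $\Lambda\cap\si^{-1}\Lambda$ and is the identity outside $\Lambda$. It exists because $\Lambda\setminus\si^{-1}\Lambda$ and $\Lambda\setminus\si\Lambda$ have equally many points of each sign.

\begin{proposition}\label{suff}
{\rm(i)} If $\si\in\G$ preserves signs, then $\si^{-1}(P)\sim P$. The Radon--Nikod\'ym derivative is the limit in $L^1(P)$ of the products \eqref{RN} with $\tau=\si_N$.

{\rm(ii)} If $\si\in\G$ has index $k$, then $\si(P_{z,z'})\sim P_{z-k,z'-k}$.
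\end{proposition}

\begin{proof}
(i) Put $\delta(x)=\big||x|^{-1/2}-|\si x|^{-1/2}\big|$. Let $x\in\Lambda\setminus\si^{-1}\Lambda$ and $y=\si_Nx$. Then $|x|,|y|<N<|\si x|,|\si^{-1}y|$, so
$$
|y|^{-1/2}-|\si x|^{-1/2}=(|y|^{-1/2}-N^{-1/2})+(N^{-1/2}-|\si x|^{-1/2})\le\delta(\si^{-1}y)+\delta(x).
$$
Consequently
$$
d(\si_N,\si)^2\le3\sum_{\max(|x|,|\si x|)>N}\delta(x)^2\to0.
$$
By Lemma \ref{lipM}, $\|M_{\si_N}-M_\si\|_2\to0$. Since $R$ is Hilbert--Schmidt and $\si_N\to\si$ pointwise, also $\|R_{\si_N}-R_\si\|_2\to0$. The term $\delta_{xy}1_{x<0}$ is unchanged by these permutations. Hence $\|\wt K_{\si_N}-\wt K_\si\|_2\to0$ and $\Delta(\wt K_{\si_N},\wt K_\si)\to1$.

These projections are correlation kernels of $\si_N^{-1}(P)$ and $\si^{-1}(P)$. By Proposition \ref{lower}, $\si_N^{-1}(P)\to\si^{-1}(P)$ in total variation. So $\si^{-1}(P)\ll P$, with the stated density. The same argument for $\si^{-1}$ gives $\si(P)\ll P$, that is, $P\ll\si^{-1}(P)$.

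(ii) The translation $\theta:x\mapsto x+1$ lies in $\G$ and has index $1$. By \eqref{gamma}, $\theta^k(P_{z,z'})=P_{z-k,z'-k}$. Since $\theta^{-k}\si$ has index $0$, we can write $\si=\theta^k\tau\si_0$, where $\tau$ is finitary and $\si_0\in\G$ preserves signs. Apply (i) to $\si_0$ and the main theorem of \cite{O1} to $\tau$.
\end{proof}

\subsection{Distinct parameters}
Indices $1$ and $2$ now refer to $(z,z')$ and $(w,w')$.

\begin{proposition}\label{param}
If $P_{z,z'}$ and $P_{w,w'}$ are not disjoint, then $\{z,z'\}=\{w,w'\}$.
\end{proposition}

\begin{proof}
\emph{Step} 1. By Theorem A the canonical kernels differ by a Hilbert--Schmidt operator. They have the same moduli as the Gamma kernels. By Lemma \ref{asym},
$$
\sum_{x\ne y}\left(|M_1(x,y)|-|M_2(x,y)|\right)^2<\infty.
$$
If $|k_{ab,1}|$ and $|k_{ab,2}|$ differed somewhere, they would differ by a fixed amount on an interval of values of $s$, and this sum would diverge like $\sum|x|^{-1}$. So, by analyticity, $k_{++,1}=k_{++,2}$ and $F_1=\pm F_2$.

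The values $k_{++}(0)$ and $k_{++}''(0)$ determine $C$ and $\al^2$. After exchanging $w$ and $w'$ if necessary, we have $\al_1=\al_2$, and then $S_1=S_2$. The values $F(0)$ and $F'(0)$ now determine $(\cos\pi\be,\sin\pi\be)$ up to a common sign. Hence $(w,w')=(z+m,z'+m)$ with $m\in\Z$.

\emph{Step} 2. To show that $m=0$, we use a logarithmic cutoff, as in the proof of rigidity \cite{B2}. Put
$$
f_n(x)=\min\left(1,\max\left(0,\,2-n^{-1}\log|x|\right)\right).
$$
Then $|f_n(x)-f_n(y)|\le|s|/n$, and $f_n$ vanishes for $|x|\ge e^{2n}$. By \eqref{var}, Lemma \ref{asym} and \eqref{row}, under either measure
$$
\Var S_{f_n}\le\frac{\const}{n^2}\sum_{|x|\le e^{2n}}\frac1{|x|}\sum_y\frac{s^2e^{-2\gamma|s|}}{|y|}=O(1/n).
$$
On the other hand, $\rho_2(x)=\rho_1(x+m)$. By \eqref{dens}, the series $\sum_x(\rho_1(x)-\rho_1(x+m))$ converges absolutely, and it telescopes to $m$. So $\E_1S_{f_n}-\E_2S_{f_n}\to m$. If $m\ne0$, criterion \eqref{cheb} shows that the measures are disjoint.
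\end{proof}

\subsection{End of proof}

\begin{proposition}\label{nec}
If $\si(P_{z,z'})$ and $P_{w,w'}$ are not disjoint, then $\si\in\G$.
\end{proposition}

\begin{proof}
The measures $P_{z,z'}$ and $\si^{-1}(P_{w,w'})$ are not disjoint. Their densities are $a(x)=\rho_1(x)$ and $b(x)=\rho_2(\si x)$. A projection on a discrete set satisfies $\sum_{y\ne x}|K(x,y)|^2=\rho(x)(1-\rho(x))$, so \eqref{var} gives $\Var S_f\le2\sum f^2\rho(1-\rho)$.

Put $V=a(1-a)+b(1-b)$. Take $f=(a-b)/V$ on a finite set $\Lambda$ and $f=0$ elsewhere. The two means of $S_f$ differ by $D_\Lambda=\sum_\Lambda(a-b)^2/V$, and the two variances add up to at most $2D_\Lambda$. By \eqref{cheb}, $D_\Lambda$ stays bounded as $\Lambda$ grows. Since $V\le a+b$ and $V\le(1-a)+(1-b)$, we get
$$
\sum_x\left[(\sqrt a-\sqrt b)^2+(\sqrt{1-a}-\sqrt{1-b})^2\right]<\infty.
$$
By \eqref{dens}, $\si$ changes only finitely many signs, and
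\begin{equation}\label{CC}
\sum_x\left(\sqrt{C_1}\,|x|^{-1/2}-\sqrt{C_2}\,|\si x|^{-1/2}\right)^2<\infty.
\end{equation}
Let $H_N=\sum_{|x|<N}|x|^{-1}$. Clearly $\sum_{|x|<N}|\si x|^{-1}\le H_N$. So \eqref{CC} and the triangle inequality give $\sqrt{C_1H_N}\le\sqrt{C_2H_N}+O(1)$, whence $C_1\le C_2$. Summing over $|\si x|<N$ instead gives $C_2\le C_1$. Thus \eqref{CC} is condition \eqref{cond}.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
The equivalence is Proposition \ref{suff}(ii). Conversely, suppose that $\si(P_{z,z'})$ and $P_{w,w'}$ are not disjoint. By Proposition \ref{nec}, $\si\in\G$; let $k=\ind\si$. By Proposition \ref{suff}(ii), $P_{z-k,z'-k}$ and $P_{w,w'}$ are not disjoint. Proposition \ref{param} gives $\{w,w'\}=\{z-k,z'-k\}$.
\end{proof}

\section{Failure of the criterion for general projections}\label{s6}

Proposition \ref{lower} holds for all projections, so one may hope that Theorem A does too, after a suitable choice of gauge. This is not the case.

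\begin{proposition}\label{counter}
There are real projections $K^+,K^-$ on a countable set such that $P_{K^+}\sim P_{K^-}$, while no gauge transform of $K^-$ differs from $K^+$ by a Hilbert--Schmidt kernel.
\end{proposition}

\begin{proof}
Let $K_t^\pm$ be the projection in $\C^4=\C^2\oplus\C^2$ onto the graph of
$$
t\begin{bmatrix}1&1\\1&\pm2\end{bmatrix}.
$$
The two determinantal measures live on the six two-point subsets. Their weights are proportional to
$$
(1,t^2,t^2,t^2,4t^2,t^4)\quad\text{and}\quad(1,t^2,t^2,t^2,4t^2,9t^4).
$$
So they are equivalent, with affinity $1-O(t^4)$. Put $t_n=n^{-1/2}$ and $K^\pm=\bigoplus_nK^\pm_{t_n}$. Since $\sum t_n^4<\infty$, Kakutani's theorem \cite{Ka} gives $P_{K^+}\sim P_{K^-}$.

The product
$$
K^\pm_t(1,3)\,K^\pm_t(3,2)\,K^\pm_t(2,4)\,K^\pm_t(4,1)=\pm2t^4+O(t^6)
$$
is gauge invariant, and each factor is $O(t)$. Suppose a gauge transform of $K^-$ differed from $K^+$ by a Hilbert--Schmidt kernel. Since $\sum t_n^2=\infty$, the differences in the $n$th block would be $o(t_n)$ along a subsequence. The two products would then agree up to $o(t_n^4)$, a contradiction.
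\end{proof}

\end{document}
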